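\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\bE}{\mathbf E}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hb}{\mathrm H_{\mathrm b}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
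\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Free resolutions for all universal cosovereign Hopf algebras]{Free resolutions of minimal rank for all universal cosovereign Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a free resolution of length three of the counit of the universal cosovereign Hopf algebra $\cH(F)$, for every invertible matrix $F$ of size $n\geq2$ over every field. This removes the normalizability hypothesis from a theorem of Baraquin, Franz, Gerhold, Kula and Tobolski, as extended by Bichon, and solves a problem they left open. The ranks of the resolution are $1,n^2,n^2-1,1$, and for each $F$ they are the smallest possible. We determine the Hochschild cohomology with one-dimensional coefficients and the bialgebra cohomology for all $F$. The latter was known only for generic $F$, and it takes different values when $\tr(F)=\tr(F^{-1})=0$. The proof is a leading term argument that uses neither free products nor monoidal equivalences. It applies to a larger family, which contains Chirvasitu's universal Hopf algebras with a prescribed higher power of the antipode. These turn out to have global dimension two.
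\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective resolution of the counit of a Hopf algebra gives access to its Hochschild cohomology with arbitrary coefficients. Collins, H\"artel and Thom \cite{CHT} found a finite free resolution for the free orthogonal quantum group $O_n^+$. Bichon \cite{Bic13} extended it to the Hopf algebra $\cB(E)$ of any nondegenerate bilinear form. The unitary counterparts of the $\cB(E)$ are the \emph{universal cosovereign Hopf algebras} $\cH(F)$ of \cite{Bic01}. For $F\in\GL_n(\kk)$, the algebra $\cH(F)$ is generated by the entries of two $n\times n$ matrices $u,v$ with
\[
uv^t=v^tu=I_n,\qquad vFu^tF^{-1}=Fu^tF^{-1}v=I_n.
\]
The positive definite complex matrices $F$ give the free unitary quantum groups of Van Daele and Wang \cite{VDW}.

The known results on $\cH(F)$ depend on the traces of $F$ and $F^{-1}$. One calls $F$ \emph{normalizable} if these traces are both zero or both nonzero. One calls $F$ \emph{generic} if, in addition, no solution of $q^2-\sqrt{\tr(F)\tr(F^{-1})}\,q+1=0$ is a root of unity of order at least $3$. Bichon showed that $\cH(F)$ has global dimension three if $F$ is an \emph{asymmetry}, that is, $F=E^tE^{-1}$ \cite{Bic18}, or if $F$ is generic \cite{Bic22}. Baraquin, Franz, Gerhold, Kula and Tobolski \cite{BFGKT} wrote down a complex of free modules of ranks $2,\,2n^2+1,\,2n^2,\,2$ and proved that it resolves the counit for generic complex $F$. Bichon \cite[Proposition 4.3 and the final remark]{Bic23} extended this to normalizable $F$ over any field. For $F=I_n$, Mang \cite{Mang} computed the Anick resolution, which has infinite length.

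The proofs in \cite{BFGKT,Bic23} embed $\cH(E^tE^{-1})$ into $\cB(E)*\kk\Z_2$ and then pass to other matrices by monoidal equivalences which preserve the two traces. An asymmetry satisfies $\tr(F)=\tr(F^{-1})$, so this route cannot reach a matrix such as $\operatorname{diag}(1,1,-2)$. Exactness in the non-normalizable case is posed as an open problem in \cite[Section 7.3]{BFGKT}. Our first result solves this problem and also gives a smaller resolution. Throughout, $\kk$ is an arbitrary field and $n\geq2$.

\begin{mainresult}\label{main:res}
Let $F\in\GL_n(\kk)$ be arbitrary and $\cH=\cH(F)$.
\begin{enumerate}
\item The sequence of right $\cH$-modules
\begin{equation}\label{eq:min}
0\to\cH\xrightarrow{\partial_3}M_n(\cH)/F\cH\xrightarrow{\partial_2}M_n(\cH)\xrightarrow{\partial_1}\cH\xrightarrow{\e}\kk_\e\to0,
\end{equation}
where $F\cH=\{Fh:h\in\cH\}$ and
\[
\partial_3(h)=[F^{-1}vh],\quad \partial_2[A]=A-F^{-1}v(uA^t)^tF,\quad \partial_1(A)=\tr(u^tA)-\tr(A),
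\]
is a free resolution of the counit. The complex of \cite{BFGKT} is exact as well.
\item Every resolution of the counit by finitely generated free modules has ranks at least $1,n^2,n^2-1,1$ in degrees $0,1,2,3$. These are the ranks of \eqref{eq:min}. In particular, $\cH$ has global dimension three.
\end{enumerate}
\end{mainresult}

It follows that the formulas of \cite[Theorem B]{BFGKT} hold without any hypothesis on $F$.

\begin{mainresult}\label{main:hoch}
Let $F\in\GL_n(\kk)$ be arbitrary, let $\tau$ be a character of $\cH=\cH(F)$, and put $Q=\tau(u)$. Write $d$ for the dimension of the commutant of $F^tQ$ in $M_n(\kk)$. Put $p=1$ if $Q=I_n$ and $p=0$ otherwise. Put $t=1$ if $F^2\in\kk Q^{-t}$ and $t=2$ otherwise. Then the spaces $\HH^i(\cH,{}_\e\kk_\tau)$ have dimensions
\[
p,\qquad d+p-1,\qquad d-t,\qquad 2-t
\]
for $i=0,1,2,3$, and they vanish for $i\geq4$.
\end{mainresult}

The bialgebra cohomology of $\cH(F)$ was computed for generic $F$ in \cite[Theorem C]{BFGKT} and \cite{Bic23}. Both computations rely on cosemisimplicity, which makes free Yetter-Drinfeld modules projective. We replace this by a vanishing theorem for extensions of comodules and obtain the answer in all cases.

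\begin{mainresult}\label{main:bialg}
Let $F\in\GL_n(\kk)$ be arbitrary. The spaces $\Hb^i(\cH(F))$ vanish for $i\geq4$. For $i=0,1,2,3$ their dimensions are
\[
\begin{cases}
1,\,1,\,1,\,2&\text{if }\tr(F)=\tr(F^{-1})=0,\\
1,\,1,\,0,\,1&\text{otherwise.}
\end{cases}
\]
\end{mainresult}

Chirvasitu \cite{Chi} placed $\cH(F)=\cH_1(F)$ in a series $\cH_\ell(F)$, $\ell\geq1$, in which $S^{2\ell}$ rather than $S^2$ acts on the generating matrix by a prescribed conjugation. For instance, $\cH_\ell(I_n)$ is the free Hopf algebra with $S^{2\ell}=\id$ on a matrix coalgebra. Our method covers the whole series, and it shows that dimension three occurs only for its first member.

\begin{mainresult}\label{main:higher}
Let $F\in\GL_n(\kk)$ and $\ell\geq2$. The counit of $\cH_\ell(F)$ has a free resolution of length two, with ranks $1,n^2,n^2$, and $\cH_\ell(F)$ has global dimension two. Its bialgebra cohomology is one-dimensional in degrees $0,1,2$ and zero in all other degrees.
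\end{mainresult}

We treat $\cB(E)$, $\cH(F)$ and $\cH_\ell(F)$ together, as Hopf algebras $\cG(\bE)$ attached to a cycle of $m$ bilinear forms. The second differential of the resolution has the form $1+\theta$, where $\theta$ is an automorphism of a free module. The map $\theta$ contracts with the column indices of the generators, while $\theta^{-1}$ contracts with their row indices. The leading term of an element of $\ker(1+\theta)$ must be killed by both contractions. In the associated graded algebra, rows and columns separate into two tensor factors (Section~\ref{sec:gr}), so the common kernel can be read off. This gives the resolutions (Sections~\ref{sec:resG} and~\ref{sec:resH}) and the Hochschild cohomology (Section~\ref{sec:hoch}). The same separation of rows and columns yields the vanishing theorem needed for bialgebra cohomology (Sections~\ref{sec:YD} and~\ref{sec:bialg}).

Several ingredients come from earlier work. Our differentials are modelled on those of \cite{CHT,Bic13,BFGKT}, and for $m=1$ we recover Bichon's resolution. The diamond lemma was applied to $\cB(E)$ and $\cH(F)$ by Bichon \cite{Bic03,Bic07} and to $\cH_\ell(F)$ by Chirvasitu \cite{Chi}. Proposition~\ref{prop:PBW} is a coordinate-free version of their basis theorems, and we include a uniform proof. The vanishing theorem uses heredity ideals \cite{CPS,DR}. It is in the spirit of the work of Raedschelders and Van den Bergh \cite{RVdB} on Manin's Hopf algebras.

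\section{Preliminaries}

\subsection{Notation and basic definitions}

Modules and comodules are on the right unless stated otherwise, and coactions are denoted by $\gamma$. For a character $\tau$, the corresponding one-dimensional module is $\kk_\tau$. We write $A^{-t}=(A^{-1})^t$ for $A\in\GL_n(\kk)$. For matrices with entries in an algebra, we use that $\tr(AB)=\tr(A^tB^t)$ always holds, and that $(AB)^t=B^tA^t$ holds if one of the two factors has entries in $\kk$. Maps are applied to matrices entrywise.

\subsection{The Hopf algebras \texorpdfstring{$\cG(\bE)$, $\cB(E)$, $\cH(F)$ and $\cH_\ell(F)$}{G(E), B(E), H(F) and Hl(F)}}

Fix $m\geq1$. The index $a$ always runs through $\Z_m=\Z/m\Z$.

\begin{definition}
Let $\bE=(E_a)_{a\in\Z_m}$ be a family in $\GL_n(\kk)$. The algebra $\cG=\cG(\bE)$ is generated by the entries of $n\times n$ matrices $x_a=(x^a_{ij})$, subject to
\begin{equation}\label{eq:rel}
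x_{a+1}^tE_ax_a=E_a,\qquad x_aE_a^{-1}x_{a+1}^t=E_a^{-1}\qquad(a\in\Z_m).
\end{equation}
It is a Hopf algebra with
\[
\Delta(x^a_{ij})=\sum_kx^a_{ik}\otimes x^a_{kj},\qquad\e(x_a)=I_n,\qquad S(x_a)=E_a^{-1}x_{a+1}^tE_a.
\]
\end{definition}

The antipode is well defined because it turns the two relations with index $a$ into the two relations with index $a+1$. Let $\cG_{\leq r}$ be the span of the products of at most $r$ generators, with $\cG_{\leq-1}=0$. Each $\cG_{\leq r}$ is a finite-dimensional subcoalgebra. It is mapped onto itself by $S$, so $S$ is bijective.

\begin{example}\label{ex:family}
For $m=1$ we get the Hopf algebra $\cB(E_0)$ of Dubois-Violette and Launer \cite{DVL}. For $m=2$ and $(E_0,E_1)=(I_n,F^{-1})$ we get $\cH(F)$, with $u=x_0$ and $v=x_1$. For $m=2\ell$ and $\bE=(I_n,\dots,I_n,F^{-1})$, the relations \eqref{eq:rel} are the defining relations of $\cH_\ell(F)$ in \cite[Section 1]{Chi}.
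\end{example}

\subsection{Hochschild cohomology via resolutions}

For a Hopf algebra $H$ and a character $\tau$, we have $\HH^*(H,{}_\e\kk_\tau)\cong\Ext_H^*(\kk_\e,\kk_\tau)$ \cite[Section 2.2]{Bic13}. If $P_*\to\kk_\e$ is a resolution by finitely generated free modules, then $\hom_H(P_*,\kk_\tau)$ is the linear dual of the complex $P_*/P_*\ker\tau$. The latter is obtained by applying $\tau$ to all entries. We also use that the global dimension of $H$ equals the projective dimension of $\kk_\e$ \cite{LL}.

\subsection{Yetter-Drinfeld modules and bialgebra cohomology}\label{sub:YD}

Let $\mathcal M^H$ be the category of $H$-comodules and $\YD^H_H$ the category of right-right Yetter-Drinfeld modules. Both are abelian with enough injectives. By Taillefer's theorem \cite{Tai}, the bialgebra cohomology of Gerstenhaber and Schack is
\[
\Hb^*(H)=\Ext^*_{\YD^H_H}(\kk,\kk).
\]
As in \cite{Bic23}, we take this as the definition.

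For a comodule $V$, the \emph{free Yetter-Drinfeld module} $V\boxtimes H$ is the free module $V\otimes H$ with coaction
\begin{equation}\label{eq:freeYD}
\gamma(y\otimes h)=y_{(0)}\otimes h_{(2)}\otimes S(h_{(1)})y_{(1)}h_{(3)}.
\end{equation}
We regard $H$ itself as $\kk\boxtimes H$. The functor $-\boxtimes H$ is left adjoint to the forgetful functor $\YD^H_H\to\mathcal M^H$ \cite{Bic13}. In particular, a module map from $V\boxtimes H$ to a Yetter-Drinfeld module is colinear as soon as its restriction to $V$ is. Both functors are exact, so the forgetful functor preserves injectives. Hence
\begin{equation}\label{eq:adj}
\Ext^*_{\YD^H_H}(V\boxtimes H,\kk)\cong\Ext^*_{\mathcal M^H}(V,\kk).
\end{equation}

\section{The associated graded algebra of \texorpdfstring{$\cG(\bE)$}{G(E)}}\label{sec:gr}

In this section $\kk$ is algebraically closed. The later results will be reduced to this case by extension of scalars.

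Let $U_a$ and $W_a$ be vector spaces with dual bases $(e^a_i)_{i=1}^n$ and $(f^a_i)_{i=1}^n$. For a word $w=a_1\cdots a_r$ in the alphabet $\Z_m$, put $|w|=r$ and
\[
U_w=U_{a_1}\otimes\dots\otimes U_{a_r},\qquad W_w=W_{a_1}\otimes\dots\otimes W_{a_r}.
\]
We write the tensor products inside $U_w$ and $W_w$ by juxtaposition, and we pair $U_w$ with $W_w$ factor by factor. Setting $x^a_{ij}=e^a_i\otimes f^a_j$ identifies the free algebra on the $x^a_{ij}$ with
\[
\cT=\bigoplus_wU_w\otimes W_w,\qquad(z\otimes y)(z'\otimes y')=zz'\otimes yy'.
\]
Define
\[
\alpha_a=\sum_{i,j}(E_a)_{ij}\,e^{a+1}_ie^a_j,\qquad\beta_a=\sum_{i,j}(E_a^{-1})_{ij}\,f^a_if^{a+1}_j.
\]
The relations \eqref{eq:rel} then become the \emph{row relations} and the \emph{column relations}
\begin{align*}
g_a(y)&=\alpha_a\otimes y-\langle\alpha_a,y\rangle&&(y\in W_{a+1}W_a),\\
g'_a(z)&=z\otimes\beta_a-\langle z,\beta_a\rangle&&(z\in U_aU_{a+1}).
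\end{align*}
Consider the quadratic algebras
\[
L=\Bigl(\bigoplus_wU_w\Bigr)\big/(\alpha_a:a\in\Z_m),\qquad R=\Bigl(\bigoplus_wW_w\Bigr)\big/(\beta_a:a\in\Z_m).
\]
Both are graded by words. The algebra $\Gamma=\bigoplus_wL_w\otimes R_w$ is the quotient of $\cT$ by the quadratic parts of the row and column relations. So there is a canonical surjection $\Gamma\to\gr\cG=\bigoplus_r\cG_{\leq r}/\cG_{\leq r-1}$. To prove that it is injective we choose convenient bases.

\begin{lemma}\label{lem:iso}
For every family $(B_a)_{a\in\Z_m}$ in $\GL_n(\kk)$ there are nonzero vectors $\xi_a\in\kk^n$ such that $\xi_{a+1}^tB_a\xi_a=0$ for all $a$.
\end{lemma}

\begin{proof}
If $m=1$, take a nontrivial zero of a quadratic form in $n\geq2$ variables. If $m\geq2$ and $n\geq3$, choose $\xi_0,\dots,\xi_{m-1}$ in turn. Each of them has to satisfy at most two linear conditions.

If $n=2$, let $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Take an eigenvector $\xi_0$ of $(\omega B_{m-1})\cdots(\omega B_0)$, and put $\xi_{a+1}=\omega B_a\xi_a$ for $0\leq a\leq m-2$. Then $\xi_{a+1}$ is proportional to $\omega B_a\xi_a$ for every $a\in\Z_m$, and $(\omega\eta)^t\eta=0$ for all $\eta\in\kk^2$.
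\end{proof}

Apply the lemma with $B_a=E_a$, and choose an ordered basis of each $U_a$ whose last dual basis vector is $\xi_a$. In these bases, the coefficient of $\alpha_a$ at the index pair $(n,n)$ is zero. As $\alpha_a$ is nondegenerate, its lexicographically largest monomial $\tilde\alpha_a$ has first index $n$ and second index less than $n$. Applying the lemma with $B_a=E_a^{-t}$, choose ordered bases of the $W_a$ in which the largest monomial $\tilde\beta_a$ of $\beta_a$ has the same property. These new bases need not be dual to each other.

In the rest of this section, monomials are taken in the new bases. A monomial in $U_w$ is \emph{reduced} if it contains no $\tilde\alpha_a$ as a factor. A monomial in $W_w$ is reduced if it contains no $\tilde\beta_a$ as a factor.

We use Bergman's diamond lemma \cite[Theorem 1.2]{Ber} in the following form. Let the monomials of a free algebra carry a partial order which is compatible with multiplication and satisfies the descending chain condition. Suppose that each defining relation has a largest monomial. Suppose also that, at every overlap or inclusion ambiguity $\mu$, the two one-step reductions of $\mu$ differ by a linear combination of monomial multiples of relations with largest monomials smaller than $\mu$. Then the monomials containing no largest monomial of a relation form a basis of the quotient algebra.

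The $\tilde\alpha_a$ do not overlap, and neither do the $\tilde\beta_a$. Hence the reduced monomials form bases of $L$ and of $R$.

\begin{proposition}\label{prop:PBW}
The canonical map $\Gamma\to\gr\cG$ is an isomorphism. In particular, the $x^a_{ij}$ are linearly independent in $\cG$.
\end{proposition}

\begin{proof}
Order the monomials $z\otimes y$ of $\cT$ first by length. Among monomials belonging to the same word, compare $z$ lexicographically, and then $y$. Monomials of the same length which belong to different words are not compared. This order meets the requirements of the diamond lemma. For monomials $y$ and $z$, the largest monomials of $g_a(y)$ and $g'_a(z)$ are $\tilde\alpha_a\otimes y$ and $z\otimes\tilde\beta_a$.

Two row relations produce no ambiguity, and neither do two column relations. Three kinds of ambiguity remain. To treat them, write $\alpha_a=\sum c_{ij}e_ie_j$ and $\beta_a=\sum c'_{kl}f_kf_l$ in the new bases, omitting upper indices.

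The first kind is $\mu=\tilde\alpha_ae\otimes f\tilde\beta_a$, with basis vectors $e\in U_{a+1}$ and $f\in W_{a+1}$. The identity $E_aE_a^{-1}=I_n$ says, in any bases, that
\[
\sum c'_{kl}\langle\alpha_a,ff_k\rangle f_l=f,\qquad\sum c_{ij}\langle e_je,\beta_a\rangle e_i=e.
\]
Therefore
\[
\sum c'_{kl}\,g_a(ff_k)\,(e\otimes f_l)=\alpha_ae\otimes f\beta_a-e\otimes f=\sum c_{ij}\,(e_i\otimes f)\,g'_a(e_je).
\]
In each of the two sums, exactly one nonzero term has largest monomial $\mu$, and the others have smaller largest monomials. The coefficient of $\mu$ is the same on both sides. This is the required resolution of the ambiguity.

The second kind is $\mu=e\tilde\alpha_a\otimes\tilde\beta_af$, with $e\in U_a$ and $f\in W_a$. It is resolved in the same way. Here $E_a^{-1}E_a=I_n$ gives
\[
\sum c_{ij}\,g'_a(ee_i)\,(e_j\otimes f)=e\alpha_a\otimes\beta_af-e\otimes f=\sum c'_{kl}\,(e\otimes f_k)\,g_a(f_lf).
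\]

The third kind is $\mu=\tilde\alpha_a\otimes\tilde\beta_{a+1}$, and it occurs only for $m\leq2$. It is resolved by expanding both sides of $g_a(\beta_{a+1})=g'_{a+1}(\alpha_a)$.

Thus the monomials $z\otimes y$ with $z$ and $y$ reduced form a basis of $\cG$. Reductions do not increase length, so those of length at most $r$ form a basis of $\cG_{\leq r}$. The same monomials form a basis of $\Gamma$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:LR}
Let $a\in\Z_m$.
\begin{enumerate}
\item The multiplication maps $U_a\otimes L\to L$ and $W_a\otimes R\to R$ have kernels
\[
K_a=\Bigl\{\sum_{i,k}(E_{a-1})_{ik}\,e^a_i\otimes e^{a-1}_k\lambda:\lambda\in L\Bigr\},\quad
K'_a=\Bigl\{\sum_{j,l}(E_a^{-1})_{jl}\,f^a_j\otimes f^{a+1}_l\rho:\rho\in R\Bigr\}.
\]
\item Left multiplication by a nonzero element of $U_a$ is injective on $L$. The same holds for $W_a$ and $R$.
\end{enumerate}
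\end{lemma}

\begin{proof}
We give the proof for $L$. The proof for $R$ is identical.

(1) The space $K_a$ lies in the kernel because $\alpha_{a-1}=0$ in $L$. The space $U_a\otimes L$ is spanned by the tensors $e\otimes\nu$, where $e$ is a basis vector and $\nu$ is a reduced monomial. If $e\nu$ is not reduced, then it begins with $\tilde\alpha_{a-1}$. Modulo $K_a$, the tensor $e\otimes\nu$ is then a combination of tensors $e'\otimes\nu'$ of the same kind with $e'\nu'<e\nu$. By induction, $(U_a\otimes L)/K_a$ is spanned by the tensors $e\otimes\nu$ with $e\nu$ reduced. Their images in $L$ are linearly independent.

(2) Suppose $e\lambda=0$ with $0\neq e\in U_a$ and $\lambda\in L_w$. We show that $\lambda=0$ by induction on $|w|$, for all $a$ at once. By (1), $e\otimes\lambda\in K_a$. If $w$ does not begin with $a-1$, this forces $\lambda=0$. Otherwise
\[
e\otimes\lambda=\sum_{i,k}(E_{a-1})_{ik}\,e^a_i\otimes e_k^{a-1}\lambda'
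\]
for some $\lambda'$ of length $|w|-1$. Since $n\geq2$, there is a nonzero linear form $\varphi$ on $U_a$ with $\varphi(e)=0$. Applying $\varphi\otimes\id$ gives $e'\lambda'=0$, where $e'=\sum\varphi(e_i^a)(E_{a-1})_{ik}e_k^{a-1}\neq0$. By induction $\lambda'=0$, and so $\lambda=0$.
\end{proof}

The next statement is the key to exactness. We write $\Gamma_r$ for the part of $\Gamma$ of length $r$, and we keep the symbol $x_a$ for the matrix of generators in $\Gamma_1$.

\begin{proposition}\label{prop:key}
Let $A\in M_n(\Gamma_r)$ satisfy $x_a^tA=0$ and $x_aA^t=0$. If $m\geq3$ or $r=0$, then $A=0$. Otherwise $A=E_{a+1}x_{a+1}E_a^{-t}\,h$ for some $h\in\Gamma_{r-1}$.
\end{proposition}

\begin{proof}
Both equations respect the grading by words, so we may assume $A\in M_n(L_w\otimes R_w)$. View $A$ as the element $\sum e_i^a\otimes f_j^a\otimes A_{ij}$ of $(U_a\otimes L_w)\otimes(W_a\otimes R_w)$.

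The $(k,j)$ entry of $x_a^tA$ is
\[
\sum_i(e_i^a\otimes f_k^a)A_{ij}=(1\otimes f^a_k)\sum_i(e_i^a\otimes1)A_{ij},
\]
computed in $L\otimes R$. By Lemma~\ref{lem:LR}(2), the factor $1\otimes f^a_k$ can be cancelled. So $x_a^tA=0$ means that $A\in K_a\otimes(W_a\otimes R)$. In the same way, the $(k,i)$ entry of $x_aA^t$ is $\sum_j(e^a_k\otimes f^a_j)A_{ij}$, and $x_aA^t=0$ means that $A\in(U_a\otimes L)\otimes K'_a$. Together these give $A\in K_a\otimes K_a'$.

If $A\neq0$, the word $w$ must therefore begin both with $a-1$ and with $a+1$. This is impossible if $r=0$ or $m\geq3$. In the remaining case $a-1=a+1$, and $A$ is a sum of matrices with entries
\[
\sum_{k,l}(E_{a+1})_{ik}(E_a^{-1})_{jl}\,e_k^{a+1}\lambda\otimes f_l^{a+1}\rho=(E_{a+1}x_{a+1}E_a^{-t})_{ij}\,(\lambda\otimes\rho).\qedhere
\]
\end{proof}

\section{Free resolution for \texorpdfstring{$\cG(\bE)$}{G(E)}}\label{sec:resG}

From now on the field $\kk$ is arbitrary again. Let $P=\bigoplus_{a\in\Z_m}P^a$, where each $P^a$ is a copy of the free module $M_n(\cG)$, with matrix units $e^a_{ij}$ as a basis. We write elements of $P$ as $A=(A_a)$. By \eqref{eq:rel}, the formulas
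\begin{equation}\label{eq:theta}
(\theta A)_{a+1}=E_ax_aA_a^tE_a^{-1},\qquad(\theta^{-1}A)_a=(E_a^{-1}x_{a+1}^tA_{a+1}E_a)^t
\end{equation}
define mutually inverse module automorphisms of $P$. Put
\[
\Phi_1\colon P\to\cG,\quad\Phi_1(A)=\sum_a\bigl(\tr(x_a^tA_a)-\tr(A_a)\bigr),\qquad\qquad\Phi_2=1+\theta\colon P\to P.
\]

For $m\leq2$ we also consider the elements
\[
F_a=E_a^tE_{a+1}^{-1}\in P^a,\qquad D_a=E_{a+1}x_{a+1}E_a^{-t}\in P^a.
\]
Using $a+2=a$ and the second relation in \eqref{eq:rel}, we find
\begin{equation}\label{eq:FD}
\begin{aligned}
\theta F_a&=E_ax_aE_{a+1}^{-t}=D_{a+1},\\
\theta D_a&=E_a\,(x_aE_a^{-1}x_{a+1}^t)\,E_{a+1}^tE_a^{-1}=F_{a+1}.
\end{aligned}
\end{equation}
Define $\Phi_3\colon\cG^m\to P$ by $\Phi_3(h)=\sum_a(\theta F_a-F_a)h_a$. In components,
\[
\Phi_3(h)_a=D_ah_{a+1}-F_ah_a.
\]
By \eqref{eq:FD} we have $\theta^2F_a=F_a$, and therefore $\Phi_2\Phi_3=0$.

\begin{theorem}\label{thm:resG}
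For every $\bE$, the following sequence is a free resolution of the counit of $\cG=\cG(\bE)$:
\begin{align}
0\to\cG^m\xrightarrow{\Phi_3}P\xrightarrow{\Phi_2}P\xrightarrow{\Phi_1}\cG\xrightarrow{\e}\kk_\e\to0&\qquad\text{if }m\leq2,\label{eq:res3}\\
0\to P\xrightarrow{\Phi_2}P\xrightarrow{\Phi_1}\cG\xrightarrow{\e}\kk_\e\to0&\qquad\text{if }m\geq3.\label{eq:res2}
\end{align}
\end{theorem}

\begin{proof}
The sequences are compatible with extension of the base field, and exactness can be tested after such an extension. So we may assume that $\kk$ is algebraically closed.

\emph{Degrees $0$ and $1$.} Write $\cG=\cT/\cI$, and let $\cT^+$ be the kernel of the character $x^a_{ij}\mapsto\delta_{ij}$ of $\cT$, which we also call $\e$. The right $\cT$-module $\cT^+$ is free on the elements $x^a_{ij}-\delta_{ij}$. Sending these to $e^a_{ij}$ identifies $\cT^+/\cT^+\cI$ with $P$, and $\Phi_1$ becomes the natural map $\cT^+/\cT^+\cI\to\cT/\cI$. Its image is $\ker\e$, and its kernel is $\cI/\cT^+\cI$.

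For $s\in\cT$, let $\delta(s)\in P$ be the class of $s-\e(s)$. Then $\delta(ss')=\delta(s)s'+\e(s)\delta(s')$. It follows that $\ker\Phi_1=\delta(\cI)$ is generated as a module by the images under $\delta$ of the defining relations. These images are
\begin{align*}
r^a_{kl}&=\delta\bigl((x_{a+1}^tE_ax_a)_{kl}\bigr)=\sum_ie^{a+1}_{ik}(E_ax_a)_{il}+\sum_j(E_a)_{kj}\,e^a_{jl},\\
s^a_{ij}&=\delta\bigl((x_aE_a^{-1}x_{a+1}^t)_{ij}\bigr)=\sum_ke^a_{ik}(E_a^{-1}x_{a+1}^t)_{kj}+\sum_l(E_a^{-1})_{il}\,e^{a+1}_{jl}.
\end{align*}
For $Z\in M_n(\cG)$, comparison with \eqref{eq:theta} gives
\[
\sum_{k,l}r^a_{kl}Z_{kl}=(1+\theta)(E_a^tZ),\qquad\sum_{i,j}s^a_{ij}Z_{ij}=(1+\theta^{-1})(Z^tE_a^{-1}),
\]
where $E_a^tZ$ is placed in $P^a$ and $Z^tE_a^{-1}$ in $P^{a+1}$. Since $1+\theta^{-1}=(1+\theta)\theta^{-1}$, we conclude that $\ker\Phi_1=\im\Phi_2$.

\emph{Degree $2$.} Let $A\in\ker\Phi_2$ have all its entries in $\cG_{\leq r}$. We show by induction on $r$ that $A\in\im\Phi_3$ if $m\leq2$, and that $A=0$ if $m\geq3$. The case $r=-1$ is trivial, so let $r\geq0$.

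We have $\theta A=-A=\theta^{-1}A$. By \eqref{eq:theta}, both $x_aA_a^t$ and $x_a^tA_a$ have their entries in $\cG_{\leq r}$, for every $a$. Identify $\gr\cG$ with $\Gamma$ by Proposition~\ref{prop:PBW}, and let $\bar A_a\in M_n(\Gamma_r)$ be the class of $A_a$. Then $x_a\bar A_a^t=0$ and $x_a^t\bar A_a=0$, so Proposition~\ref{prop:key} applies.

If $m\geq3$ or $r=0$, then every $\bar A_a$ is zero, and $A$ has its entries in $\cG_{\leq r-1}$. Otherwise there are $h_{a+1}\in\cG_{\leq r-1}$ such that $A_a-D_ah_{a+1}$ has its entries in $\cG_{\leq r-1}$ for each $a$. The matrices $F_a$ have entries in $\kk$. So $A-\Phi_3(h)$ is an element of $\ker\Phi_2$ with entries in $\cG_{\leq r-1}$. In both cases the induction hypothesis applies.

\emph{Degree $3$.} Let $m\leq2$ and $0\neq h\in\cG^m$. Let $r$ be minimal such that all components of $h$ lie in $\cG_{\leq r}$, and choose $a$ with $\bar h_{a+1}\neq0$ in $\Gamma_r$. The class of $\Phi_3(h)_a$ in $M_n(\Gamma_{r+1})$ is $E_{a+1}x_{a+1}E_a^{-t}\bar h_{a+1}$. It is nonzero, because left multiplication by $e_1^{a+1}\otimes f_1^{a+1}$ is injective on $\Gamma$ by Lemma~\ref{lem:LR}(2). Thus $\Phi_3$ is injective.
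\end{proof}

Since $\theta$ is invertible, all but one of the summands $P^a$ can be cancelled. Let $\Theta$ be the restriction of $(-\theta)^m$ to $P^0$.

\begin{lemma}\label{lem:cancel}
The projection $P\to P^0$ induces an isomorphism $\ker(1+\theta)\to\ker(1-\Theta)$. The inclusion $P^0\to P$ induces an isomorphism $\coker(1-\Theta)\to\coker(1+\theta)$.
\end{lemma}

\begin{proof}
For $A\in P$, we have $(1+\theta)A\in P^0$ if and only if $A_a=(-\theta)^aA_0$ for $a=0,\dots,m-1$. In that case $(1+\theta)A=(1-\Theta)A_0$. This proves the first claim, and it also shows that $P^0\cap\im(1+\theta)=\im(1-\Theta)$. Finally, $A\equiv-\theta A$ modulo $\im(1+\theta)$, so every element of $P$ is congruent to an element of $P^0$.
\end{proof}

\begin{corollary}\label{cor:m3}
If $m\geq3$, then
\[
0\to M_n(\cG)\xrightarrow{1-\Theta}M_n(\cG)\xrightarrow{\Phi_1|_{P^0}}\cG\xrightarrow{\e}\kk_\e\to0
\]
is a free resolution of the counit, and $\cG$ has global dimension two.
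\end{corollary}

\begin{proof}
Exactness follows from Theorem~\ref{thm:resG} and Lemma~\ref{lem:cancel}, so the global dimension is at most two. Let $g$ be the generator of the group $\Z_2$, and make the group algebra $M=\kk\Z_2$ a $\cG$-module through $x_a\mapsto gI_n$. The Euler characteristic of the resolution gives
\[
\sum_{i=0}^2(-1)^i\dim\Ext^i_\cG(\kk_\e,M)=(1-n^2+n^2)\dim M=2.
\]
As $\Ext^0_\cG(\kk_\e,M)=\kk(1+g)$ is one-dimensional, $\Ext^2_\cG(\kk_\e,M)\neq0$.
\end{proof}

\section{Free resolution for \texorpdfstring{$\cH(F)$}{H(F)}}\label{sec:resH}

Now let $m=2$ and $(E_0,E_1)=(I_n,F^{-1})$, so that $\cG=\cH=\cH(F)$. The data of the previous section become
\begin{gather*}
\theta(A_0,A_1)=\bigl(F^{-1}vA_1^tF,\ uA_0^t\bigr),\qquad\theta^{-1}(A_0,A_1)=\bigl((v^tA_1)^t,\ (Fu^tA_0F^{-1})^t\bigr),\\
F_0=F,\qquad F_1=F^{-t},\qquad D_0=F^{-1}v,\qquad D_1=uF^t,\qquad\Theta(A)=F^{-1}v(uA^t)^tF.
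\end{gather*}

\begin{theorem}\label{thm:resH}
For every $F\in\GL_n(\kk)$, the sequence \eqref{eq:min} is a free resolution of the counit of $\cH(F)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:resG} and Lemma~\ref{lem:cancel}, the sequence
\[
0\to\cH^2\longrightarrow M_n(\cH)\xrightarrow{1-\Theta}M_n(\cH)\xrightarrow{\partial_1}\cH\xrightarrow{\e}\kk_\e\to0
\]
is exact, where the first map is $(h_0,h_1)\mapsto F^{-1}vh_1-Fh_0$. Thus
\[
\ker(1-\Theta)=F\cH\oplus F^{-1}v\cH,
\]
and both summands are free of rank one. Dividing by the first summand gives \eqref{eq:min}. The module $M_n(\cH)/F\cH=(M_n(\kk)/\kk F)\otimes\cH$ is free of rank $n^2-1$.
\end{proof}

The sequence of \cite[Section 5]{BFGKT} is
\begin{equation}\label{eq:BFGKT}
0\to\cH^2\xrightarrow{\Psi_3}M_n(\cH)^2\xrightarrow{\Psi_2}M_n(\cH)^2\oplus\cH\xrightarrow{\Psi_1}\cH^2\xrightarrow{\e+\e}\kk_\e\to0,
\end{equation}
with
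\begin{align*}
\Psi_3(h,h')&=(-F^{-t}h+uF^th',\ F^{-1}vh-Fh'),\\
\Psi_2(A,B)&=(A^t+Fu^tBF^{-1},\ v^tA+B^t,\ 0),\\
\Psi_1(A,B,c)&=(\tr(uB-A)+c,\ \tr(vA-B)-c).
\end{align*}

\begin{corollary}\label{cor:open}
The sequence \eqref{eq:BFGKT} is exact for every $F\in\GL_n(\kk)$.
\end{corollary}

\begin{proof}
The sequence \eqref{eq:res3} remains exact if $\Phi_2$ is replaced by $1+\theta^{-1}$, which has the same kernel and image. In degrees $3,2,1,0$, consider the surjections
\[
(h,h')\mapsto(h',h),\quad(A,B)\mapsto(B,A),\quad(A,B,c)\mapsto(B^t,A^t),\quad(h,h')\mapsto h+h'.
\]
By the formulas at the start of this section, they intertwine $\Psi_3,\Psi_2,\Psi_1$ with $\Phi_3,1+\theta^{-1},\Phi_1$. In particular, $\Psi_2\Psi_3=0$, and the two components of $\Psi_1\Psi_2(A,B)$ add up to zero. The first component is
\[
\tr(uv^tA)+\tr(uB^t)-\tr(A^t)-\tr(Fu^tBF^{-1})=0.
\]
So \eqref{eq:BFGKT} is a complex which maps onto an exact complex. The kernel of this map is the complex $\{(0,0,c)\}\to\{(c,-c)\}$, which is also exact.
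\end{proof}

This completes the proof of Theorem~\ref{main:res}(1).

\section{Hochschild cohomology for \texorpdfstring{$\cH(F)$}{H(F)}}\label{sec:hoch}

By the defining relations, the characters $\tau$ of $\cH=\cH(F)$ are given by $\tau(u)=Q$ and $\tau(v)=Q^{-t}$, where $Q$ is any invertible matrix such that $Q^t$ commutes with $F$. We write $b_i(\tau)=\dim\HH^i(\cH,{}_\e\kk_\tau)$.

\begin{proof}[Proof of Theorem~\ref{main:hoch}]
Applying $\tau$ to \eqref{eq:min} gives the complex
\[
0\to\kk\to M_n(\kk)/\kk F\to M_n(\kk)\to\kk\to0,
\]
whose homology in degree $i$ has dimension $b_i(\tau)$. Its three maps are
\[
1\mapsto[F^{-1}Q^{-t}],\qquad[A]\mapsto A-(Q^tF)^{-1}A\,(Q^tF),\qquad A\mapsto\tr\bigl((Q-I_n)^tA\bigr).
\]
The first map is zero exactly when $F^2\in\kk Q^{-t}$, so it has rank $t-1$. The second has rank $n^2-d$, because the commutants of $Q^tF$ and of its transpose $F^tQ$ have the same dimension. The third has rank $1-p$. Hence
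\begin{align*}
b_0&=1-(1-p)=p,&b_1&=n^2-(1-p)-(n^2-d)=d+p-1,\\
b_2&=(n^2-1)-(n^2-d)-(t-1)=d-t,&b_3&=1-(t-1)=2-t.\qedhere
\end{align*}
\end{proof}

Two particular characters show that the ranks of \eqref{eq:min} cannot be lowered.

\begin{proof}[Proof of Theorem~\ref{main:res}(2)]
Take a resolution of the counit by free modules of finite ranks $r_0,r_1,\dots$. Clearly $r_0\geq1$. For each character $\tau$, applying $\hom_\cH(-,\kk_\tau)$ gives a complex of vector spaces of dimensions $r_i$, with cohomology of dimensions $b_i=b_i(\tau)$. By the rank-nullity theorem,
\[
r_1-r_0\geq b_1-b_0,\qquad r_2-r_1+r_0\geq b_2-b_1+b_0,\qquad r_3\geq b_3.
\]
For $Q=F^{-t}$ we have $d=n^2$, so $b_1-b_0=n^2-1$. Therefore $r_1-r_0\geq n^2-1$, and $r_1\geq n^2$.

For $Q=(F^{-t})^2$ we have $t=1$, so $b_2-b_1+b_0=0$ and $b_3=1$. Therefore $r_2\geq r_1-r_0\geq n^2-1$ and $r_3\geq1$. The equality $b_3=1$ also shows that the projective dimension of $\kk_\e$ is exactly three.
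\end{proof}

\begin{example}
The complex matrix $F=\operatorname{diag}(1,1,-2)$ has $\tr(F)=0$ and $\tr(F^{-1})=3/2$, so it is not normalizable. For $\tau=\e$ we have $d=5$, $p=1$ and $t=2$. The Hochschild cohomology of $\cH(F)$ with trivial coefficients has dimensions $1,5,3,0$ in degrees $0,1,2,3$.
\end{example}

\begin{example}
For $\cH_\ell(F)$ with $\ell\geq2$, applying $\e$ to the resolution of Corollary~\ref{cor:m3} turns $\Theta$ into $A\mapsto F^{-1}AF$ and $\Phi_1$ into zero. The Hochschild cohomology with trivial coefficients therefore has dimensions $1,d,d$ in degrees $0,1,2$, where $d$ is the dimension of the commutant of $F$.
\end{example}

\section{Yetter-Drinfeld resolutions}\label{sec:YD}

We return to a general $\cG=\cG(\bE)$. Let $V_a$ be the comodule $M_n(\kk)\subset P^a$ with coaction
\[
\gamma(e^a_{ij})=\sum_{k,l}e^a_{kl}\otimes S(x^a_{ik})x^a_{lj},
\]
and identify $P^a$ with $V_a\boxtimes\cG$. For $m=1$ and $m=2$, the following statement corresponds to the Yetter-Drinfeld structures found in \cite{Bic13} and \cite[Section 7]{BFGKT}.

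\begin{proposition}\label{prop:YD}
The sequences \eqref{eq:res3} and \eqref{eq:res2} are resolutions of $\kk$ by free Yetter-Drinfeld modules. So is \eqref{eq:min}.
\end{proposition}

\begin{proof}
It suffices to check colinearity on the generating subcomodules. The map $\e$ is clearly colinear. For $\Phi_1$ we have $\Phi_1(e^a_{ij})=x^a_{ij}-\delta_{ij}$, and in $\kk\boxtimes\cG$
\[
\gamma(x^a_{ij}-\delta_{ij})=\sum_{k,l}(x^a_{kl}-\delta_{kl})\otimes S(x^a_{ik})x^a_{lj}.
\]

For $\theta$, abbreviate $x=x_a$, $y=x_{a+1}$ and $E=E_a$. Then $\theta(e^a_{ij})=\sum_{p,q}e^{a+1}_{pq}(Ex)_{pj}(E^{-1})_{iq}$. By \eqref{eq:freeYD},
\[
\gamma(\theta e^a_{ij})=\sum_{p,q,r,s,b,c,l}E_{pc}(E^{-1})_{iq}\;e^{a+1}_{rs}x_{bl}\otimes S(y_{pr}x_{cb})\,y_{sq}\,x_{lj}.
\]
The first relation in \eqref{eq:rel} gives $\sum_{p,c}y_{pr}E_{pc}x_{cb}=E_{rb}$. The formula for the antipode gives $\sum_q(E^{-1})_{iq}y_{sq}=\sum_kS(x_{ik})(E^{-1})_{ks}$. Hence
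\[
\gamma(\theta e^a_{ij})=\sum_{r,s,k,l}e^{a+1}_{rs}(Ex)_{rl}(E^{-1})_{ks}\otimes S(x_{ik})x_{lj}=\sum_{k,l}\theta(e^a_{kl})\otimes S(x_{ik})x_{lj}.
\]
So $\theta$ is colinear, and hence so are $\Phi_2$ and $\Theta$.

Finally, let $m\leq2$. The coaction sends $F_a\in V_a$ to the matrix
\[
S(x_a)^tF_ax_a^t=E_a^t\,x_{a+1}E_{a+1}^{-1}x_{a+2}^t=E_a^tE_{a+1}^{-1}=F_a.
\]
Thus $F_a$ is coinvariant, and so is $\theta F_a=D_{a+1}$. This shows that $\Phi_3$ and $\partial_3$ are colinear, and that $M_n(\cH)/F\cH=(V_0/\kk F)\boxtimes\cH$.
\end{proof}

\section{Bialgebra cohomology for \texorpdfstring{$\cG(\bE)$ and $\cH(F)$}{G(E) and H(F)}}\label{sec:bialg}

Without cosemisimplicity, free Yetter-Drinfeld modules need not be projective. We show that those occurring in our resolutions are nevertheless acyclic for $\hom_{\YD}(-,\kk)$.

\subsection{A vanishing theorem for comodules}

Make $W_a$ a comodule by $\gamma(f^a_j)=\sum_if^a_i\otimes x^a_{ij}$, and give $W_w$ the tensor product coaction. The image in $\cG$ of $z\otimes y\in U_w\otimes W_w$ is then the matrix coefficient $(z\otimes\id)\gamma(y)$. Since $S(x_a)^t=E_a^tx_{a+1}E_a^{-t}$, the dual comodule $W_a^*$ is isomorphic to $W_{a+1}$. Hence
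\begin{equation}\label{eq:Va}
V_a\cong W_a^*\otimes W_a\cong W_{a+1}\otimes W_a.
\end{equation}

\begin{theorem}\label{thm:vanish}
For all $i>0$ and $a\in\Z_m$, we have $\Ext^i_{\mathcal M^\cG}(\kk,\kk)=0$ and $\Ext^i_{\mathcal M^\cG}(V_a,\kk)=0$.
\end{theorem}

\begin{proof}
Let $C$ be a coalgebra and $M,N$ finite-dimensional $C$-comodules. The standard injective resolution of $N$ shows that $\Ext^*_{\mathcal M^C}(M,N)$ is the cohomology of the cobar complex $\hom_\kk(M,N\otimes C^{\otimes*})$. This complex commutes with field extensions, so we may assume that $\kk$ is algebraically closed. Moreover, the complex for $\cG$ is the union of the complexes for the subcoalgebras $\cG_{\leq r}$, with $r$ large. Comodules over $\cG_{\leq r}$ are the same as left modules over the finite-dimensional dual algebra $\Lambda_r=(\cG_{\leq r})^*$. We obtain
\begin{equation}\label{eq:colim}
\Ext^i_{\mathcal M^\cG}(M,N)=\varinjlim_r\Ext^i_{\Lambda_r}(M,N).
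\end{equation}

\emph{Step 1: the top layer of $\Lambda_r$.} Let $J\subset\Lambda_r$ be the annihilator of $\cG_{\leq r-1}$. It is a two-sided ideal, and $\Lambda_r/J=\Lambda_{r-1}$. For a word $w$, let $N_w\subset W_w$ be the annihilator of $\ker(U_w\to L_w)$. Let $N'_w\subset U_w$ be the annihilator of $\ker(W_w\to R_w)$. Thus $N_w=L_w^*$ and $N'_w=R_w^*$. Proposition~\ref{prop:PBW} gives
\[
J=(\cG_{\leq r}/\cG_{\leq r-1})^*=\bigoplus_{|w|=r}N_w\otimes N'_w.
\]
Write $[p,q]\in J$ for the element corresponding to $p\otimes q\in N_w\otimes N_w'$. Its value on $z\otimes y\in U_w\otimes W_w$ is $\langle z,p\rangle\langle q,y\rangle$, and it vanishes on the coefficients of all other $W_{w'}$ with $|w'|\leq r$. So $[p,q]$ acts on $W_w$ by $y\mapsto\langle q,y\rangle p$, and it acts as zero on these other $W_{w'}$.

The algebra $\Lambda_r$ acts faithfully on $\bigoplus_{|w'|\leq r}W_{w'}$, because the coefficients of this comodule span $\cG_{\leq r}$. Products in $\Lambda_r$ can therefore be computed by composing operators.

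\emph{Step 2: idempotents.} By Lemma~\ref{lem:iso}, there are nonzero $\xi_a\in W_a$ with $\langle\alpha_a,\xi_{a+1}\xi_a\rangle=0$ for all $a$. For $w=a_1\cdots a_r$, the vector $p_w=\xi_{a_1}\cdots\xi_{a_r}$ then lies in $N_w$. Its image in $R_w$ is nonzero by Lemma~\ref{lem:LR}(2). So there is $q_w\in N'_w$ with $\langle q_w,p_w\rangle=1$.

It follows that $N_w=JW_w$, which is a submodule of $W_w$. For $s\in\Lambda_r$, $p\in N_w$ and $q\in N_w'$, composition of operators gives
\[
s[p,q]=[sp,q],\qquad[p,q_w][p_w,q]=[p,q].
\]
The second identity shows that $J^2=J$ and that $\iota_w=[p_w,q_w]$ is an idempotent with $\Lambda_r\iota_w=N_w\otimes q_w$. By the first identity, $N_w\cong\Lambda_r\iota_w$, so $N_w$ is a projective $\Lambda_r$-module. The first identity also shows that the left module $J$ is a direct sum of copies of the $N_w$ with $|w|=r$. So $J$ is projective too.

\emph{Step 3: change of rings.} Let $r\geq1$, and let $M,N$ be $\Lambda_{r-1}$-modules. Since $J^2=J$ and $JN=0$, we have $\hom_{\Lambda_r}(J,N)=0$. The projective resolution $0\to J\to\Lambda_r\to\Lambda_{r-1}\to0$ then shows that $\Ext^i_{\Lambda_r}(\Lambda_{r-1},N)=0$ for $i>0$. Hence a free resolution of $M$ over $\Lambda_{r-1}$ also computes $\Ext^*_{\Lambda_r}(M,N)$. Thus
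\[
\Ext^*_{\Lambda_r}(M,N)\cong\Ext^*_{\Lambda_{r-1}}(M,N).
\]

\emph{Step 4: conclusion.} Let $w$ be any word and $i>0$. By Step 2, $\Ext^i_{\Lambda_r}(N_w,\kk)=0$ for $r=|w|$. By Step 3, the same holds for all $r\geq|w|$. So \eqref{eq:colim} gives $\Ext^i_{\mathcal M^\cG}(N_w,\kk)=0$.

For the empty word we have $N_w=\kk$, which proves the first claim. For the two-letter word $w=(a+1,a)$, the form $\langle\alpha_a,-\rangle$ is colinear by \eqref{eq:rel}. It gives an exact sequence of comodules
\[
0\to N_w\to W_{a+1}\otimes W_a\to\kk\to0.
\]
The second claim follows from the long exact sequence and \eqref{eq:Va}.
\end{proof}

\subsection{The computation}

\begin{theorem}\label{thm:bialg}
Let $\cG=\cG(\bE)$ with $\bE$ arbitrary. Put $\eta=1$ if $m$ is even or $\operatorname{char}\kk=2$, and $\eta=0$ otherwise. Then $\Hb^i(\cG)=0$ for $i\geq4$, and the dimensions in lower degrees are as follows.
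\[
\begin{array}{l|cccc}
&\Hb^0&\Hb^1&\Hb^2&\Hb^3\\\hline
m=1&1&\eta&\eta&1\\
m=2\text{ and }(\tr F_0,\tr F_1)\neq(0,0)&1&1&0&1\\
m=2\text{ and }(\tr F_0,\tr F_1)=(0,0)&1&1&1&2\\
m\geq3&1&\eta&\eta&0
\end{array}
\]
\end{theorem}

\begin{proof}
By \eqref{eq:adj} and Theorem~\ref{thm:vanish}, the Yetter-Drinfeld modules $\cG$ and $P^a$ are acyclic for $\hom_\YD(-,\kk)$. By Proposition~\ref{prop:YD}, we may therefore compute $\Hb^*(\cG)$ by applying this functor to \eqref{eq:res3} or \eqref{eq:res2}.

We have $\hom_\YD(\cG,\kk)=\kk\e$. A linear form $e^a_{ij}\mapsto Z_{ij}$ on $V_a$ is colinear if and only if $S(x_a)Zx_a=Z$, that is, $Zx_a=x_aZ$. The $x^a_{ij}$ are linearly independent by Proposition~\ref{prop:PBW}, so this holds exactly for $Z\in\kk I_n$. Thus $\hom_\YD(P,\kk)$ has the basis $(t_a)_{a\in\Z_m}$, where $t_a(A)=\e(\tr A_a)$.

From \eqref{eq:theta} we get $t_a\circ\theta=t_{a-1}$. Consequently
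\[
\e\circ\Phi_1=0,\qquad t_a\circ\Phi_2=t_a+t_{a-1},
\]
and, for $m\leq2$,
\[
t_a(\Phi_3(h))=\tr(F_{a+1})\,\e(h_{a+1})-\tr(F_a)\,\e(h_a).
\]
The kernel of $-\circ\Phi_2$ consists of the combinations $\sum\lambda_at_a$ with $\lambda_{a+1}=-\lambda_a$ for all $a$. It has dimension $\eta$, and so does the cokernel. This gives degrees $0$ and $1$, and it settles the case $m\geq3$.

For $m\leq2$, let $\kappa$ be the rank of $-\circ\Phi_3$. Then $\dim\Hb^2=\eta-\kappa$ and $\dim\Hb^3=m-\kappa$. If $m=1$, then $\kappa=0$. If $m=2$, then $t_1\circ\Phi_3=-t_0\circ\Phi_3$, so $\kappa=0$ if both traces vanish and $\kappa=1$ otherwise.
\end{proof}

For $\cH(F)$ we have $F_0=F$ and $F_1=F^{-t}$, so the two middle rows of the table prove Theorem~\ref{main:bialg}. The last row, together with Corollary~\ref{cor:m3} and Example~\ref{ex:family}, proves Theorem~\ref{main:higher}. The first row extends to every $\cB(E)$ the values that Bichon obtained in the cosemisimple case \cite{Bic13,Bic23}.

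\end{document}
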